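\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=*,itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Greedy}{\textnormal{\textsc{Greedy}}}
\newcommand{\RePair}{\textnormal{\textsc{RePair}}}
\newcommand{\score}{\operatorname{sc}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\cL}{\mathcal L}
\newcommand{\proofheading}[1]{\par\smallskip\noindent\textit{#1.}\ }
\title{A Polynomial Lower Bound for\\ Grammar-Based Compression with Greedy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the approximation ratio of the global grammar-based compressor \Greedy{} is at least $n^{1/5}/(\log n)^{O(1)}$, already on binary words of length at most $n$. The strongest earlier bound known to us is $\Omega(\log n/\log\log n)$, proved by Hucke for alphabets of growing size. Together with the upper bound of Charikar et al., our result shows that the worst-case ratio is $n^{\Theta(1)}$ over every alphabet with at least two letters. The bound holds for left-to-right replacement, however ties are broken.
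\end{abstract}

\section{Introduction}

A grammar-based compressor represents a word $w$ by a context-free grammar whose language is $\{w\}$. Its approximation ratio compares the total length of the right-hand sides of this grammar with the least possible value $g(w)$. The compressor \Greedy{} goes back to Apostolico and Lonardi~\cite{apostolico-lonardi}. We consider the global version defined by Charikar et al.~\cite{charikar}, which repeatedly introduces a rule for the factor whose replacement in all right-hand sides shortens the grammar most.

Charikar et al.~\cite{charikar} proved that the ratio of \Greedy{} on words of length $n$ is $O((n/\log n)^{2/3})$, and gave a constant lower bound. Hucke and Reh~\cite{hucke-reh} raised the constant to about $1.348$. Recently, Hucke~\cite{hucke} obtained the first unbounded lower bound, $\Omega(\log n/\log\log n)$, using alphabets that grow with $n$. Bannai et al.~\cite{bannai} had proved a bound of the same order for the global compressor \RePair{}.

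These results left open whether \Greedy{} has a polylogarithmic, or even logarithmic, ratio. Polynomial lower bounds are known for \textsc{LZ78}, \textsc{Bisection} and \textsc{Sequential}~\cite{charikar,bannai}, and for \textsc{LZD} and \textsc{LZMW}~\cite{badkobeh}. We know of no earlier one for \Greedy{}, \RePair{} or \textsc{LongestMatch}, the three global compressors of~\cite{charikar}. We prove one for \Greedy{}, over the binary alphabet.

As in the lower bounds for \textsc{LZ78} and \textsc{Bisection}, we make the compressor cut many copies of one word in different places. Take $k$ copies that differ only in where they start and end. If a chain of overlapping factors is replaced in order, each replacement prevents the next. A copy therefore receives either all odd or all even factors, according to its starting point, and $\log k$ nested sweeps of this kind separate all $k$ copies. The difficulty is to enforce the sweeps at polynomial cost, because the words that enforce later sweeps are present from the start and compete with the earlier ones.

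We take three ideas from Hucke~\cite{hucke}: dividing the input into targets and auxiliaries, interleaving the auxiliaries with a compressible sequence without close repetitions, and counting the distinct factors of an intermediate grammar. De and Kempa~\cite{de-kempa} also steer global compressors by adding repeated words, with the opposite aim of making the output small. Binary encodings for the smallest grammar problem were studied in~\cite{arpe-reischuk,bannai}. We need a different encoding, since ours must preserve the executions of one particular algorithm.

All logarithms are binary. We prove the following.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that, for every sufficiently large integer $h$ and $k=2^h$, there is a word $w_h\in\{0,1\}^*$ with
\[
 |w_h|\leq h^Ck^5,\qquad g(w_h)\leq Chk^2,
\]
on which every execution of \Greedy{}, with left-to-right replacement and arbitrary tie-breaking, ends with a grammar of size at least $k^3/h$.

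Hence the worst-case approximation ratio of \Greedy{} on binary words of length at most $n$ is at least
\[
 \frac{n^{1/5}}{(\log n)^{O(1)}}.
\]
Over unrestricted alphabets, it is $\Omega(n^{1/5}/(\log n)^{14/5})$.
\end{theorem}

\paragraph{What remains open.}
Theorem~\ref{thm:main} shows that the ratio grows polynomially. It does not determine the exponent: a gap remains between $1/5$ and the upper bound $2/3$ of~\cite{charikar}.

\section{Preliminaries}\label{sec:preliminaries}

A \emph{straight-line program} (SLP) is an acyclic context-free grammar with exactly one rule for each nonterminal and no empty right-hand side. Every symbol thus \emph{expands} to one terminal word. The size of an SLP is the total length of its right-hand sides, and $g(w)$ is the least size of an SLP in which some nonterminal expands to $w$.

We first construct an input consisting of many words. A \emph{list} $\cL$ is a finite multiset of nonempty words, and the multiplicity of a word is its \emph{weight}. Lengths and occurrences in a list are counted with weights. We write $g(\cL)$ for the least size of an SLP that has a nonterminal for every word of $\cL$, and put
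\[
 \|\cL\|=\sum_{z\in\cL}(|z|-1).
\]

\paragraph{The algorithm on lists.}
For a factor $v$ of a word of $\cL$, let $c(v)$ be the largest number of pairwise nonoverlapping occurrences of $v$ in $\cL$. The \emph{score} of $v$ is
\[
 \score(v)=(c(v)-1)(|v|-1),
\]
and $v$ is \emph{eligible} if its score is positive. A round of \Greedy{} chooses an eligible factor $v$ of maximum score. It scans every word from left to right, replacing occurrences of $v$ by a fresh symbol. This replaces $c(v)$ occurrences. It then adds $v$ to the list with weight one, as the \emph{rule} of the fresh symbol. The execution ends when no factor is eligible.

A round decreases the total length by $\score(v)-1$. On the list $\{w\}$, this is therefore the algorithm of~\cite{charikar,hucke}. The definition in~\cite{charikar} also requires that no longer factor have at least $c(v)$ nonoverlapping occurrences. This is automatic, since such a factor would have a higher score.

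A round decreases $\|\cL\|$ by $\score(v)$, so every execution ends. Let $\gr(\cL)$ be the minimum of $\|\cL'\|$ over the final lists $\cL'$ of all executions. Every grammar that \Greedy{} can return on $w$ has size at least $\gr(w)$. The \emph{load} of a list is the maximum of the scores of its factors and the numbers of occurrences of its letters.

\begin{lemma}\label{lem:monotone}
Let $\cL'$ arise from $\cL$ by some rounds. Let $v$ be a factor in $\cL'$, and obtain $\bar v$ from $v$ by expanding the symbols created in these rounds. Then the count and the score of $v$ in $\cL'$ are at most those of $\bar v$ in $\cL$.
\end{lemma}
\begin{proof}
It suffices to treat one round. Disjoint occurrences of $v$ outside the new rule expand to disjoint occurrences of $\bar v$. If $v$ also occurs in the new rule, it does not contain the fresh symbol. Its occurrences in the rule can then be placed inside one replaced occurrence, where they meet none of the others. Finally, $|v|\leq|\bar v|$.
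\end{proof}

\paragraph{Distinct factors.}
The next lemma is the distinct-factor bound of~\cite{charikar}, stated for lists. As in~\cite{hucke}, we apply it in the middle of an execution, treating the symbols created so far as letters.

\begin{lemma}\label{lem:capacity}
If the words of $\cL$ together have $N$ distinct factors of length $R\geq2$, then $\gr(\cL)\geq N/R$.
\end{lemma}
\begin{proof}
The words of $\cL$ can be derived from any final list $\cL'$ by applying its rules. For an occurrence of a length-$R$ factor, take the lowest word in this derivation whose expansion contains it. The occurrence crosses the boundary between two adjacent symbols of that word. The factor is determined by this boundary and by one of $R-1$ offsets, and $\cL'$ has $\|\cL'\|$ boundaries.
\end{proof}

\section{The construction}\label{sec:construction}

Fix a sufficiently large integer $h$, and set
\[
 k=2^h,\qquad b=64h,\qquad J=4k+2,\qquad E=8bk^2.
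\]
We construct a list $\cL_h$ of factors of certain base words. Its \emph{targets} are long and have weight one. Its \emph{auxiliaries} are short, and their weights dictate the order of the substitutions. Section~\ref{sec:binary} converts this list into one binary word.

\subsection{Base words}

The elements of $X=\{0,\ldots,bk(3k+2)-1\}$ are called \emph{cuts}. Divide $X$ into $2k+1$ consecutive \emph{zones}. These are alternately \emph{branch zones} of $2bk$ cuts and \emph{trunk zones} of $bk$ cuts, beginning and ending with a branch zone. \emph{Position} $x$ lies between the cuts $x$ and $x+1$. Its label is
\[
 \pi(x)=\begin{cases}
 (0,\;x\bmod 2bk)&\text{if $x$ is even},\\
 (1,\;\lfloor x/(2bk)\rfloor)&\text{if $x$ is odd}.
 \end{cases}
\]
There are $O(bk)$ labels, each used at no more than $bk$ positions. The labels of two consecutive positions determine these positions.

For $u=(u_0,\ldots,u_k)\in\{0,1\}^{k+1}$, the \emph{base word} $B_u$ has one letter at each position $x$. If $x$ or $x+1$ lies in branch zone number $t$, this is the \emph{branch letter} $(\pi(x),u_t)$. Otherwise it is the \emph{trunk letter} $(\pi(x),*)$.

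Write $B_u[x,y]$ for the factor between the cuts $x$ and $y$. If $y\geq x+2$, we call this word a \emph{segment}. A segment determines its \emph{end cuts} $x,y$, and thus its \emph{inner cuts} $x+1,\ldots,y-1$. In particular, one segment occurs at most once in another. For a segment $v$, put
\[
 \theta(v)=\begin{cases}
 1&\text{if $v$ contains a branch letter},\\
 2&\text{otherwise}.
 \end{cases}
\]
A segment without branch letters will collect weight from both versions of a neighbouring branch. The branch zones are twice as long to compensate for this.

\subsection{A tree of cut sets}

The \emph{nodes} are the binary words of length at most $h$, arranged as a binary tree with $k$ leaves. A node counts as lying below itself. Whenever a depth $p$ is fixed, we write
\[
 L=2^{h-p}
\]
for the number of leaves below a node of that depth. To a node $\alpha$ of depth $p$ we assign a set $X_\alpha\subseteq X$ with $bL$ cuts in every trunk zone and $2bL$ cuts in every branch zone. The root receives $X$.

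Suppose that $X_\alpha$ is defined and $p<h$. Split its cuts in each zone into a first half and a second half. In each trunk zone, move the first cut to the preceding half and the last cut to the following half; both of these halves belong to branch zones. This partitions $X_\alpha$ into $J$ \emph{blocks} of consecutive elements,
\[
 K_{\alpha,1}<K_{\alpha,2}<\cdots<K_{\alpha,J},
\]
which we call trunk blocks or branch blocks according to their origin. Let $X_{\alpha0}$ be the union of the odd-numbered blocks and $X_{\alpha1}$ the union of the even-numbered blocks. In each trunk zone, one cut has moved from an odd block to an even block and one in the opposite direction. Each child therefore receives exactly half of the cuts in every zone.

The sets $X_\lambda$ for the leaves $\lambda$ below $\alpha$ partition $X_\alpha$. Each has $b$ cuts in every trunk zone, and meets every branch zone in $2b$ consecutive integers.

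\begin{lemma}\label{lem:geometry}
Let $\alpha$ be a node that is not a leaf.
\begin{enumerate}[label=(\alph*)]
\item Let $K$ be a block of $\alpha$, and let $\lambda$ be a leaf below the child that receives $K$. Then $|K\cap X_\lambda|\in\{b-1,b\}$ for a trunk block, and $|K\cap X_\lambda|\in\{2b,2b+1\}$ for a branch block.
\item Let $K$ be a set of consecutive elements of $X_\alpha$ that is disjoint from $X_\mu$ for some leaf $\mu$ below $\alpha$. Then $|K\cap X_\lambda|\leq2b+1$ for every leaf $\lambda$ below $\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
A trunk block consists of all but one of the child's cuts in its zone. A branch block consists of all the child's cuts in its zone and at most one further cut. This proves~(a).

For~(b), let $\lambda\ne\mu$, and let $\beta$ be their lowest common ancestor. Suppose that $K\cap X_\lambda$ meets two blocks of $\beta$. Their numbers have the same parity, so a block of the other parity lies between them. By~(a), that block contains a cut of $X_\mu$, and this cut belongs to $K$, a contradiction. Thus $K\cap X_\lambda$ lies in one block of $\beta$, and~(a) applies.
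\end{proof}

\subsection{Targets, auxiliaries, and weights}

Every word of $\cL_h$ will be a segment \emph{attached} to a node $\gamma$, with both end cuts in $X_\gamma$.

For each leaf $\lambda$, choose an even cut $x_\lambda\in X_\lambda$ in the first zone and an odd cut $y_\lambda\in X_\lambda$ in the last zone. Let $U$ be the set of the $2^{h+2}=4k$ sequences in $\{0,1\}^{k+1}$ with period $h+2$. The \emph{targets} attached to $\lambda$ are the words $B_u[x_\lambda,y_\lambda]$, $u\in U$. Each has weight one.

Let $\alpha$ have depth $p<h$, and let $1<j<J$. The \emph{auxiliaries} of the block $K_{\alpha,j}$ are the distinct words of the form
\[
 T=B_u[\max K_{\alpha,j-1},\ \min K_{\alpha,j+1}],\qquad u\in\{0,1\}^{k+1}.
\]
They have \emph{level} $p$ and \emph{index} $j$. They are attached to the child $\gamma$ of $\alpha$ that does \emph{not} receive $K_{\alpha,j}$. Their end cuts are consecutive in $X_\gamma$, and $\gamma$ is the highest node with this property. Different blocks therefore have different auxiliaries. An auxiliary lies within two adjacent zones, so its length is at most $3bk$.

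A trunk block has $bL/2-1$ cuts and one auxiliary, with $\theta=2$. A branch block with $1<j<J$ has $bL+1$ cuts and two auxiliaries, with $\theta=1$; these differ in every branch letter. Since $L\geq2$, in both cases
\begin{equation}\label{eq:block-size}
 (b-1)L\leq\theta(T)\,|K_{\alpha,j}|\leq(b+1)L.
\end{equation}

We prescribe an approximate score $\Gamma_{p,j}$ and a count $\kappa(T)$ for this auxiliary by
\[
 \omega_p=8E(2h-p),\qquad
 \Gamma_{p,j}=\Bigl(\omega_p-\frac{jE}{J}\Bigr)\frac{bL^2}{2},\qquad
 \kappa(T)=\Bigl\lfloor\frac{\Gamma_{p,j}}{|K_{\alpha,j}|}\Bigr\rfloor .
\]
We use the first two formulas for all $0\leq p\leq h$ and $0\leq j\leq J$. The choice of $b$ gives
\begin{equation}\label{eq:slack}
 \frac{\omega_p}{b-1}\leq\frac E3 .
\end{equation}
From \eqref{eq:block-size} and \eqref{eq:slack} we obtain
\begin{equation}\label{eq:kappa}
 (\omega_p-2E)\frac L2\leq\frac{\kappa(T)}{\theta(T)}\leq(\omega_p+E)\frac L2 .
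\end{equation}

For a segment $v$, let $A_\gamma(v)$ be the total weight of the auxiliaries that contain $v$ and are attached strictly below $\gamma$. Working from the leaves upwards, give each auxiliary $T$ attached to $\gamma$ the weight
\begin{equation}\label{eq:weights}
 W(T)=\kappa(T)-A_\gamma(T).
\end{equation}
The next lemma shows, among other things, that these integers are positive. Let $M_\gamma(v)$ be the number of leaves $\lambda$ below $\gamma$ for which $X_\lambda$ contains no inner cut of $v$.

\begin{lemma}\label{lem:weights}
Let $v$ be a segment and $\gamma$ a node.
\begin{enumerate}[label=(\alph*)]
\item Let $\mathcal T$ be the set of auxiliaries attached to $\gamma$ that contain $v$. If $\mathcal T\neq\varnothing$, then the auxiliaries that contain $v$ and are attached below $\gamma$ have total weight $\sum_{T\in\mathcal T}\kappa(T)$.
\item If $\gamma$ has depth $p$, then $A_\gamma(v)\leq\theta(v)(\omega_p+E)M_\gamma(v)$.
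\item Every auxiliary $T$ satisfies $0<W(T)\leq\kappa(T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The members of $\mathcal T$ all have the same end cuts, namely the two consecutive elements of $X_\gamma$ that enclose $v$. An auxiliary attached below $\gamma$ has its end cuts in $X_\gamma$. It therefore contains $v$ if and only if it contains a member of $\mathcal T$, and it cannot contain two members. Now sum \eqref{eq:weights} over $\mathcal T$.

(b) For a leaf, the left side is zero. Otherwise we show by induction that the subtree of each child $\gamma'$ contributes at most $\theta(v)(\omega_p+E)M_{\gamma'}(v)$. If no auxiliary attached to $\gamma'$ contains $v$, the contribution is $A_{\gamma'}(v)$, and we use $\omega_{p+1}<\omega_p$. If some do, then $M_{\gamma'}(v)=L/2$. Their $\theta$-values sum to at most $\theta(v)$, because a segment with a branch letter lies in no auxiliary of a trunk block and in at most one auxiliary of a branch block. Part~(a) and \eqref{eq:kappa} give the bound.

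(c) Let $T$ have level $p$ and be attached to $\gamma$. Since $\omega_{p+1}+E=\omega_p-7E$, part~(b) and \eqref{eq:kappa} give
\[
 A_\gamma(T)\leq\theta(T)(\omega_p-7E)L/2<\kappa(T).
\]
All weights are thus positive, and the upper bound follows from \eqref{eq:weights}.
\end{proof}

\subsection{A small grammar for the list}

\begin{proposition}\label{prop:comparison}
The list $\cL_h$ has $O(k^2)$ distinct words over $O(hk)$ letters, weights $O(h^2k^3)$, and total length $O(h^4k^5)$. Each letter occurs $O(h^4k^4)$ times, and is the first or last letter of $O(h^2k)$ distinct words. Moreover, $g(\cL_h)=O(hk^2)$.
\end{proposition}
\begin{proof}
There are $4k^2$ targets and at most $2kJ$ auxiliaries. By \eqref{eq:kappa}, an auxiliary of level $p$ has weight $O(h^2k^2L)$. The auxiliaries of this level are attached to $2k/L$ nodes, and at most two per node extend over any given position. Summing over the $h$ levels and adding the targets, each position carries total weight $O(h^3k^3)$. There are $O(hk^2)$ positions, and each letter is used at $O(hk)$ of them. This bounds the total length and the letter frequencies.

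A cut is the left end of at most $2h$ auxiliaries, and likewise for right ends. The first and last positions of a target are even, so either of their labels determines its leaf. Each letter thus begins at most $2h\cdot bk+4k$ distinct words, and ends at most as many.

Take balanced SLPs for $B_{0\cdots0}$ and $B_{1\cdots1}$, of total size $O(hk^2)$. Every factor of either word is a product of $O(h)$ of their symbols. Each auxiliary is such a factor. For $u\in U$, the part of $B_u$ between the first and last zones is a product of $O(k)$ such factors, so a rule for it costs $O(hk)$. Each target consists of one of these parts and two further such factors. The total cost is $O(hk^2)$.
\end{proof}

\section{The substitutions forced by the weights}\label{sec:forced}

We show that \Greedy{} begins by replacing exactly the auxiliaries, level by level, and within a level in order of their indices.

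\subsection{An invariant for all words}

We call the current forms of the targets and auxiliaries \emph{input words}, to distinguish them from the rules. The \emph{boundaries} of a current word or factor are the cuts at which two of its symbols meet. The invariant has parameters $0\leq p<h$ and $1<j<J$.
\begin{enumerate}[label=(\roman*)]
\item The symbols created so far expand to distinct auxiliaries, which are called \emph{finished}. The lexicographically least pair (level, index) of an unfinished auxiliary is $(p,j)$, and no finished auxiliary has a larger pair.
\item Every auxiliary of level less than $p$ has become a single symbol. Let $z$ be any other auxiliary or a target, and let $\alpha$ and $\alpha'$ be the nodes of depths $p$ and $p+1$ on the path to its node. The boundaries of $z$ are its inner cuts in $X_\alpha$, except for the blocks of those finished auxiliaries that are attached to $\alpha'$ and contained in $z$.
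\end{enumerate}
Initially this holds with $(p,j)=(0,2)$. By~(i), distinct symbols have distinct expansions. A factor is therefore determined by its expansion and its boundaries.

In the situation of~(ii), the end cuts of $z$ lie in $X_{\alpha'}$. This has the following consequence.
\begin{enumerate}[label=($*$)]
\item If a block $K_{\alpha,i}$ is disjoint from $X_{\alpha'}$ and has a cut between the end cuts of $z$, then $1<i<J$, and $z$ contains an auxiliary of this block.
\end{enumerate}

\subsection{The weight of a competing factor}

Let $\alpha$ have depth $p<h$. A \emph{piece} of $\alpha$ is a segment $v$ whose end cuts lie in $X_\alpha$ and whose set $K(v)$ of inner cuts in $X_\alpha$ is nonempty.

Suppose that $K(v)\subseteq K_{\alpha,i}$ with $1<i<J$. If this is a trunk block, $v$ has no branch letter. If it is a branch block, $v$ has an inner cut or an end cut in the branch zone, and so contains a branch letter. In both cases, $v$ lies in exactly one auxiliary $T$ of the block, and $\theta(v)=\theta(T)$. We then say that $T$ \emph{covers} $v$, and put $A'(v)=A_\alpha(v)-\kappa(T)$. Every other piece lies in no auxiliary attached to a child of $\alpha$; for such a piece, put $A'(v)=A_\alpha(v)$.

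\begin{lemma}\label{lem:competitors}
Every piece $v$ of $\alpha$ satisfies
\begin{equation}\label{eq:uncovered}
 A'(v)\,|K(v)|\leq\Gamma_{p,J}-2bEL^2 .
\end{equation}
If $v$ is covered by an auxiliary of index $i$, and $d=|K_{\alpha,i}|-|K(v)|$, then also
\begin{equation}\label{eq:covered}
 A_\alpha(v)\,|K(v)|\leq\Gamma_{p,i}-2dEL .
\end{equation}
\end{lemma}
\begin{proof}
Write $K=K(v)$, $\theta=\theta(v)$, $M=M_\alpha(v)$, and $\omega'=\omega_{p+1}+E=\omega_p-7E$. If $v$ is not covered, then $A'(v)=A_{\alpha0}(v)+A_{\alpha1}(v)$. If it is covered, Lemma~\ref{lem:weights}(a) gives $A'(v)=A_\beta(v)$, where $\beta$ is the child that receives $K_{\alpha,i}$. In both cases, $A'(v)\leq\theta\omega'M$ by Lemma~\ref{lem:weights}(b).

The right side of \eqref{eq:uncovered} is positive, so in proving it we may assume $M\geq1$. Exactly $L-M$ leaves have a cut in $K$. If $\theta=1$, each of them has at most $2b+1$ cuts there, by Lemma~\ref{lem:geometry}(b). If $\theta=2$, then $K$ lies in one trunk zone, and each has at most $b$. Thus $\theta|K|\leq(2b+1)(L-M)$, and \eqref{eq:slack} yields
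\[
 A'(v)|K|\leq\omega'(2b+1)M(L-M)
 \leq\omega'(2b+1)\frac{L^2}{4}
 \leq(\omega_p-6E)\frac{bL^2}{2}.
\]
This implies \eqref{eq:uncovered}, because $\Gamma_{p,J}=(\omega_p-E)bL^2/2$.

Now let $T$ cover $v$. By Lemma~\ref{lem:geometry}(a), every leaf below $\beta$ has at least $2(b-1)/\theta$ cuts in $K_{\alpha,i}$. For a leaf counted by $M_\beta(v)$, all of them are among the $d$ cuts outside $K$. Hence $M_\beta(v)\leq\theta d/(2(b-1))$. Lemma~\ref{lem:weights}(b), \eqref{eq:block-size} and \eqref{eq:slack} give
\[
 A'(v)|K|\leq\theta d\,\omega'\,\frac{b+1}{b-1}\cdot\frac L2
 \leq\theta d\,(\omega_p-6E)\frac L2 .
\]
By \eqref{eq:kappa},
\[
 \kappa(T)|K|\leq\Gamma_{p,i}-d\,\kappa(T)
 \leq\Gamma_{p,i}-\theta d\,(\omega_p-2E)\frac L2 .
\]
Adding these two inequalities proves \eqref{eq:covered}.
\end{proof}

\subsection{Only a next auxiliary can win}\label{sec:winner}

Assume the invariant with parameters $(p,j)$. Let $T$ be an unfinished auxiliary of level $p$ and index $j$, and write $[T]$ for its current form. The boundaries of $[T]$ are the cuts of its block, of which there are at most $2bL$. By~(ii), $[T]$ occurs in the current form of every auxiliary that contains $T$ and is attached below the node of $T$. These auxiliaries have total weight $\kappa(T)$. Therefore
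\begin{equation}\label{eq:benchmark}
 \score([T])\geq\Gamma_{p,j}-4bL>bE .
\end{equation}

Let $v$ be any eligible factor, and let the segment $\bar v$ be its full expansion. Each current word contains $v$ at most once. At most two auxiliaries per node contain $\bar v$, so fewer than $4k$ rules contain $v$.

\proofheading{Factors occurring only in rules}
Such a factor has score at most $4k\cdot3bk<bE$, and is not chosen.

\medskip
From now on, suppose that $v$ occurs in an input word. By~(ii), $\bar v$ is a piece of a node $\alpha$ of depth $p$, and $|v|-1\leq|K(\bar v)|$. Any boundary of $v$ determines $\alpha$, so all input words containing $v$ are attached strictly below $\alpha$. There are $4kL$ targets below $\alpha$. Targets and rules thus contribute at most $4kL+4k\leq6kL$ occurrences.

\proofheading{Pieces not covered by an unfinished auxiliary}
Here the auxiliaries contribute at most $A'(\bar v)$ occurrences. This is clear if $\bar v$ is not covered. If a finished auxiliary $T'$ covers it, then $\bar v$ lies within a single symbol in auxiliaries of total weight $\kappa(T')$, and these do not contain $v$. Since $|K(\bar v)|\leq|X_\alpha|\leq4bkL$, inequality \eqref{eq:uncovered} gives
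\[
 \score(v)\leq\Gamma_{p,J}-2bEL^2+24bk^2L^2
 =\Gamma_{p,J}-(2b-3)EL^2<\Gamma_{p,j}-4bL .
\]
So $v$ is not chosen.

\proofheading{Pieces covered by an unfinished auxiliary}
Let this auxiliary be $T'$, of index $i\geq j$. By \eqref{eq:covered},
\begin{equation}\label{eq:last-case}
 \score(v)\leq\Gamma_{p,i}-2dEL+12bkL^2 .
\end{equation}
We have
\[
 2EL\geq16bkL^2,\qquad
 \Gamma_{p,j}-\Gamma_{p,j+1}=\frac{bEL^2}{2J}\geq16bkL^2 .
\]
If $d\geq1$ or $i>j$, then $\score(v)\leq\Gamma_{p,j}-4bkL^2$, which is less than the score in \eqref{eq:benchmark}. Otherwise $\bar v=T'$ and $i=j$. By~(ii), boundaries disappear only in whole blocks, so $v=[T']$.

\medskip
Whichever way ties are broken, the next round therefore replaces $[T]$ for some unfinished auxiliary $T$ of level $p$ and index $j$.

\subsection{The effect of a substitution}

Let $K_{\alpha,j}$ be the block of the chosen auxiliary $T$. The round can change an input word $z$ only if $z$ contains the segment $T$ and is attached below a child $\alpha'$ of $\alpha$.

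Suppose that $T$ is attached to $\alpha'$. Its end cuts lie in $X_{\alpha'}$, so they are boundaries or end cuts of $z$, and its block is intact in $z$. Thus $[T]$ occurs in $z$, and the round removes exactly the boundaries $K_{\alpha,j}$.

Suppose instead that $T$ is attached to the other child. The left end cut of $T$ belongs to $K_{\alpha,j-1}$, which is disjoint from $X_{\alpha'}$. By~($*$), $z$ contains an auxiliary of that block. This auxiliary is attached to $\alpha'$, and it is finished because its index is $j-1$. The left end cut of $T$ therefore lies inside a symbol of $z$, and $[T]$ does not occur in $z$.

This is the change required by~(ii). The round may also alter older rules, but not their expansions, which are all that we have used about them. Once every auxiliary of level $p$ is finished, ($*$) shows that the boundaries of $z$ are exactly its inner cuts in $X_{\alpha'}$. If $p+1<h$, this is the invariant with parameters $(p+1,2)$. We arrive at the following conclusion.

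\begin{proposition}\label{prop:forced}
Every execution of \Greedy{} on $\cL_h$ reaches a list in which, for every leaf $\lambda$, the boundaries of each target attached to $\lambda$ are exactly its inner cuts in $X_\lambda$. The load of $\cL_h$ is $O(h^4k^4)$.
\end{proposition}
\begin{proof}
The first statement describes the end of level $h-1$. Applied to the initial list, the three cases of Section~\ref{sec:winner} bound every score by $\Gamma_{0,0}+12bk^3=O(h^3k^4)$. Proposition~\ref{prop:comparison} bounds the letter frequencies.
\end{proof}

\section{From a list to a binary word}\label{sec:binary}

The reductions in this section apply to general inputs. They use a variant of the paperfolding sequence, which takes the place of the power-free word in~\cite{hucke}. Appendix~\ref{app:sequence} proves its properties.

\begin{lemma}\label{lem:sequence}
There is a sequence $s_1s_2\cdots$ over $256$ letters with the following properties. The letter $s_i$ determines the parity of $i$. Two distinct occurrences of a factor of length $r\geq1$ start more than $8r$ positions apart. The prefix of length $N\geq1$ has an SLP of size $O(\log(N+1))$.
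\end{lemma}

We also use a simple colouring fact. For positive integers $q$ and $d$, a graph with $m$ vertices and all degrees less than $d$ has a proper colouring with at most $m/q+d$ colours, each used at most $q$ times. To see this, colour the vertices one at a time. At each step, at most $\lfloor m/q\rfloor$ colours are exhausted and at most $d-1$ appear on neighbours.

\subsection{Replacing weights by separators}

\begin{lemma}\label{lem:join}
Let $\cL$ consist of words $z_1,\ldots,z_m$ of length at least two, with weights $W_i\leq W$, where $W\geq2$. Suppose that its load is at most $\Lambda$, and that each letter begins at most $D$ and ends at most $D$ of the words $z_i$. For every integer $q\geq1$, there is a word $w$ with at most $257(m/q+3D)$ additional letters, length at most twice the total length of $\cL$, and load at most $\max\{\Lambda,qW\}$, such that
\[
 g(w)\leq g(\cL)+O(m\log W),\qquad \gr(w)\geq\gr(\cL).
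\]
\end{lemma}
\begin{proof}
Make two indices $i,i'$ adjacent if $z_i,z_{i'}$ have the same first letter or the same last letter, or if $z_{i+1},z_{i'+1}$ have the same first letter. All degrees are less than $3D$. Take a proper colouring $i\mapsto\chi_i$ with at most $m/q+3D$ colours, each used at most $q$ times. With new letters $(\chi,s)$, called \emph{separators}, and $(\chi,\#)$, called \emph{joints}, define
\begin{align*}
 F_i&=z_i\,(\chi_i,s_1)\,z_i\,(\chi_i,s_2)\cdots(\chi_i,s_{W_i-1})\,z_i,\\
 w&=F_1\,(\chi_1,\#)\,F_2\,(\chi_2,\#)\cdots(\chi_{m-1},\#)\,F_m .
\end{align*}
The bounds on the alphabet, the length and the letter frequencies are immediate. The bound on $g(w)$ follows from Lemma~\ref{lem:sequence}.

By the choice of colours, a new letter together with either of its neighbours determines $i$. In particular, each length-two factor containing a joint occurs only once. By Lemma~\ref{lem:monotone}, no eligible factor ever contains a joint, so the word remains divided into $m$ fragments. Call a symbol or factor \emph{marked} if its expansion contains a separator. A marked factor of length at least two in a fragment or rule determines an index $i$, to which we say it \emph{belongs}.

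We show by induction that the rounds with unmarked factors form an execution on $\cL$. More precisely, if $z_i'$ is the current form of $z_i$ in that execution, then:
\begin{enumerate}[label=(\alph*)]
\item the unmarked rules are exactly the rules of that execution;
\item if $|z_i'|\geq2$, fragment $i$ is $F_i$ with $z_i'$ in place of $z_i$, and no rule belongs to $i$;
\item the other fragments and the marked rules have no two adjacent unmarked symbols.
\end{enumerate}
Under these conditions, an unmarked factor of length at least two has the same count in both executions. If such a factor is chosen, it is a valid choice in the execution on $\cL$, and its replacement preserves (a)--(c).

Consider an eligible marked factor $v$ that belongs to an index $i$ with $|z_i'|\geq2$. All its occurrences lie in fragment $i$. If $v$ has $r$ separators, they give distinct occurrences of one length-$r$ factor of $s_1\cdots s_{W_i-1}$. Hence
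\[
 c(v)-1\leq\frac{W_i-1}{8r},\qquad
 |v|<(r+1)(|z_i'|+1)\leq6r(|z_i'|-1).
\]
It follows that $\score(v)<(W_i-1)(|z_i'|-1)\leq\score(z_i')$, so $v$ is not chosen. At the start of the execution, this also proves the bound on the load. A chosen marked factor thus belongs to an index with $|z_i'|=1$. Its replacement affects only that fragment and the rules belonging to it, and again preserves (a)--(c).

When the execution on $w$ ends, so does the one on $\cL$. By (a) and (b), the final list of the former has at least as many pairs of adjacent symbols as that of the latter.
\end{proof}

\subsection{Shrinking the alphabet}

The length of a word is at most the product of its alphabet size and its load. The next lemma shrinks the alphabet while increasing our bound on this product by only a constant factor.

\begin{lemma}\label{lem:shrink}
Let $q$ and $\Lambda$ be positive integers, and let $w$, $|w|\geq2$, have at most $q^4$ letters and load at most $\Lambda$. There is a word $w'$, $|w'|\geq2$, with $O(q^3)$ letters and load at most $8q\Lambda$, such that
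\[
 g(w')\leq g(w)+O(q^4\log(2\Lambda)),\qquad \gr(w')\geq\gr(w).
\]
\end{lemma}
\begin{proof}
We encode each letter $y$ by two letters $\varphi(y)=\tau(y)\rho(y)$, where $\tau$ and $\rho$ have disjoint ranges. Choose $\rho$ with at most $q^3$ values, each taken at most $q$ times. Let $f(r,y)$ count the occurrences of $y$ in $w$ whose predecessor has $\rho$-value $r$. Then
\[
 \sum_r f(r,y)\leq\Lambda,\qquad \sum_y f(r,y)\leq q\Lambda .
\]
Call $(r,y)$ \emph{heavy} if $f(r,y)>\Lambda/q$. Each $y$ lies in fewer than $q$ heavy pairs, and each $r$ in fewer than $q^2$. Make two letters adjacent if they have the same $\rho$-value or form heavy pairs with the same $r$. All degrees are less than $2q^3$. Let $\tau$ be a proper colouring with at most $3q^3$ colours, each used at most $q$ times.

The code $\varphi$ is injective. A length-two factor $rt$ that crosses a boundary between codewords occurs in $\varphi(w)$ at most
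\[
 \sum_{y:\,\tau(y)=t}f(r,y)\leq\Lambda+q\cdot\frac{\Lambda}{q}=2\Lambda
\]
times, since at most one term is heavy.

Let $\cL$ consist of $\varphi(w)$ with weight one and all codewords with weight $5\Lambda+2$. Consider a factor of length at least two that is neither a codeword nor such a crossing pair. It occurs only in $\varphi(w)$, contains $j\geq1$ whole codewords, and has length at most $2j+2$. Its count is at most that of the corresponding length-$j$ factor of $w$. Its score is thus at most $3\Lambda$ if $j=1$, and at most $\Lambda(2j+1)/(j-1)\leq5\Lambda$ otherwise.

A codeword keeps a score of at least $5\Lambda+1$ until it is replaced, and afterwards occurs only as its own rule. By Lemma~\ref{lem:monotone}, \Greedy{} therefore starts by replacing all codewords, in some order. What remains is a renamed copy of $w$, words of length one, and distinct rules of length two over a disjoint alphabet. Hence $\gr(\cL)\geq\gr(w)$.

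The load of $\cL$ is at most $q(6\Lambda+2)\leq8q\Lambda$, and $g(\cL)\leq g(w)+2q^4$. Apply Lemma~\ref{lem:join} with $m\leq q^4+1$, $D=q+1$, $W=5\Lambda+2$, and the same $q$.
\end{proof}

\subsection{Passing to two letters}

\begin{lemma}\label{lem:two}
Fix $\sigma\geq2$. For every word $w$, $|w|\geq2$, over $\{1,\ldots,\sigma-1\}$, there is a binary word $w'$ with
\[
 |w'|=O(|w|),\qquad g(w')\leq g(w)+O(\log|w|),\qquad \gr(w')\geq\gr(w).
\]
The implied constants depend only on $\sigma$.
\end{lemma}
\begin{proof}
For $1\leq i\leq\sigma$, put $\ell_i=260\sigma\cdot20^{\sigma-i}$ and $z_i=10^{\ell_i}1^{\ell_i}0$, and let $\psi$ be the morphism $i\mapsto z_i$. The $j$th \emph{separator} $t_j$ has ten bits: an eight-bit code for $s_j$, preceded and followed by the bit $j\bmod2$. Set
\[
 N=(|w|+\sigma+1)|z_1|,\qquad W=2N,\qquad
 F=\prod_{j=1}^{W}z_1t_j\,z_2t_j\cdots z_\sigma t_j,
\]
and $w'=\psi(w)\,z_\sigma F$. The length bound is clear. As $F$ is a morphic image of $s_1\cdots s_W$, Lemma~\ref{lem:sequence} gives the bound on $g(w')$.

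We claim that round $i$ replaces $z_i$, for $1\leq i\leq\sigma$. Suppose that $z_1,\ldots,z_{i-1}$ have been replaced by $Y_1,\ldots,Y_{i-1}$, and write $\ell=\ell_i$. Because of its run lengths, $z_i$ occurs only where it was written in the definition of $w'$. We keep the name $F$ for the current form of that suffix. It consists of $W$ \emph{rows}, one for each $j$, of a common length
\[
 P\leq\frac{20}{19}\cdot2\ell+13\sigma\leq2.2\,\ell .
\]
The rest of the list has total length at most $N$. We have
\[
 \score(z_i)\geq(W-1)(2\ell+1)>2\ell W+N .
\]
For an eligible $v\neq z_i$, take $c(v)$ nonoverlapping occurrences, of which $c_1$ lie inside $F$. At most one crosses the left end of $F$, so $\score(v)\leq c_1(|v|-1)+N$. It suffices to show that
\begin{equation}\label{eq:binary}
 c_1(|v|-1)\leq2\ell W .
\end{equation}
Since $v$ has two disjoint occurrences, $|v|\leq(WP+N)/2\leq2\ell W$. We may thus assume $c_1\geq2$. Call a run of equal bits \emph{long} if its length exceeds $\ell/10$. The only maximal long runs of $F$ are the two in each copy of $z_i$.

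If $v$ is a power of one symbol, its occurrences miss a long run in every row. If it is not such a power and contains no long run, they cover at most $\ell/10$ symbols at either end of each long run of $F$. In both cases $c_1|v|\leq(P-\ell)W$, which implies \eqref{eq:binary}.

Otherwise, a long run of $v$ begins or ends inside $v$. This aligns each occurrence in $F$ with a copy of $z_i$, always at the same offset. If the occurrences lie inside these copies, then $c_1\leq W$ and $|v|-1\leq2\ell$, as required. If not, they include the parity bit of an adjacent separator, so $c_1\leq W/2$. When they contain no whole separator, $|v|\leq2\ell+20$, and \eqref{eq:binary} follows. Finally, suppose that they contain whole separators from exactly $r\geq1$ rows. These rows are consecutive, and $|v|\leq(r+2)P\leq3rP$. By Lemma~\ref{lem:sequence}, $c_1\leq2(c_1-1)\leq W/(4r)$. Thus $c_1|v|\leq3PW/4\leq2\ell W$. This proves the claim.

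After $\sigma$ rounds, the input has become a renamed copy of $w$ followed by $Y_\sigma Y_1t_1Y_2t_1\cdots$, and all rules are binary words. No length-two factor of the copy of $w$ occurs outside it. The pair formed by its last symbol and $Y_\sigma$ occurs only once, so by Lemma~\ref{lem:monotone} no later replacement crosses the end of the copy. Each later round therefore acts either only on this copy and the rules derived from it, or only elsewhere. The rounds of the first kind form a complete execution on $w$.
\end{proof}

\begin{proposition}\label{prop:binary}
Let $w$, $|w|\geq2$, have at most $\sigma\geq4$ letters and load at most $\Lambda$. There is a binary word $w'$ with
\[
 |w'|\leq\sigma\Lambda(\log\sigma)^{O(1)},\qquad
 g(w')\leq g(w)+O(\sigma\log(\sigma\Lambda)),\qquad
 \gr(w')\geq\gr(w).
\]
\end{proposition}
\begin{proof}
Lemma~\ref{lem:shrink} with $q=\lceil\sigma^{1/4}\rceil$ replaces the bounds $\sigma,\Lambda$ by $\sigma'=O(\sigma^{3/4})$ and $\Lambda'=8q\Lambda$. Thus $\sigma'\Lambda'=O(\sigma\Lambda)$. While $\sigma$ exceeds a suitable absolute constant, $\sigma'\leq\sigma^{7/8}\leq\sigma/2$. After $O(\log\log\sigma)$ applications, the alphabet has constant size and the length is at most $\sigma\Lambda(\log\sigma)^{O(1)}$. The alphabet bounds decrease at least geometrically, so the additions to $g$ sum to $O(\sigma\log(\sigma\Lambda))$. Now apply Lemma~\ref{lem:two}.
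\end{proof}

\section{The size of every final grammar}\label{sec:output}

The targets are cheap to generate because they share $4k$ base words. After the forced substitutions, targets attached to different leaves have no boundary in common, and this sharing is lost.

\begin{lemma}\label{lem:output}
For sufficiently large $h$, we have $\gr(\cL_h)\geq k^3/h$.
\end{lemma}
\begin{proof}
Consider a list as in Proposition~\ref{prop:forced}, and put $R=3b(h+2)$. Each of the $4k^2$ targets has at least $bk+2b(k-1)$ boundaries. It therefore has at least $bk$ occurrences of factors consisting of $R$ symbols.

All these factors are distinct. Indeed, such a factor determines its end cuts, and any of its boundaries determines the leaf $\lambda$. Its boundaries and end cuts form $R+1$ consecutive elements of $X_\lambda$. A set of consecutive elements that meets at most $h+1$ branch zones has size at most
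\[
 2b(h+1)+b(h+2)<R .
\]
The expansion of the factor thus contains branch letters from $h+2$ consecutive branch zones. These reveal $h+2$ consecutive bits of $u$, and hence determine $u\in U$.

By Lemma~\ref{lem:capacity}, every continuation of the execution ends with a list $\cL'$ satisfying
\[
 \|\cL'\|\geq\frac{4bk^3}{3b(h+2)}\geq\frac{k^3}{h}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:join} to $\cL_h$ with $q=k$. By Propositions~\ref{prop:comparison} and~\ref{prop:forced} and Lemma~\ref{lem:output}, the resulting word $\tilde w_h$ has $O(h^2k)$ letters and load $O(h^4k^4)$, and
\[
 |\tilde w_h|=O(h^4k^5),\qquad g(\tilde w_h)=O(hk^2),\qquad \gr(\tilde w_h)\geq k^3/h .
\]
Proposition~\ref{prop:binary} turns it into a binary word $w_h$ with
\[
 |w_h|\leq h^{O(1)}k^5,\qquad g(w_h)=O(hk^2+h^3k)=O(hk^2),\qquad \gr(w_h)\geq k^3/h .
\]
This proves the first assertion. On both words, every execution has ratio $\Omega(k/h^2)$.

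Given a large $n$, take the largest $h$ with $h^C2^{5h}\leq n$. Then $h\leq\log n$ and $k=\Omega(n^{1/5}/(\log n)^{C/5})$, which gives the bound for binary words. The same argument for $\tilde w_h$ gives $k=\Omega(n^{1/5}/(\log n)^{4/5})$, and hence the ratio $\Omega(n^{1/5}/(\log n)^{14/5})$.
\end{proof}

\appendix
\section{The separator sequence}\label{app:sequence}

We prove Lemma~\ref{lem:sequence}. Let $o(i)$ be the largest odd divisor of $i$, and define
\[
 s_i=(i\bmod16,\ o(i)\bmod32).
\]
There are at most $16\cdot16$ values, and the first component determines the parity of $i$.

\subsection{Distances between equal factors}

Suppose that two equal factors of length $r$ start at distance $d\geq1$. The first components show that $d=2^ed'$ with $e\geq4$ and $d'$ odd. Any $2^{e-3}$ consecutive positive integers include an odd multiple $i$ of $2^{e-4}$. For this $i$,
\[
 o(i+d)=o(i)+16d'\not\equiv o(i)\pmod{32}.
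\]
The first occurrence therefore contains no such position, and $r<2^{e-3}\leq d/8$.

\subsection{Grammars for the prefixes}

For $e\geq4$ and $a\geq0$, let $Q_{e,a}=s_{a2^e+1}\cdots s_{(a+1)2^e-1}$. If $0<t<2^e$ and $t=2^fo(t)$, then $f<e$ and
\[
 o(a2^e+t)=a2^{e-f}+o(t).
\]
Thus $Q_{e,a}$ depends only on $e$ and $a\bmod16$. The identities
\[
 Q_{e+1,a}=Q_{e,2a}\;s_{(2a+1)2^e}\;Q_{e,2a+1}
\]
define all these words with $2^e\leq N$ by an SLP of size $O(\log(N+1))$. Following the binary expansion of $N$ from its highest bit, we can write $s_1\cdots s_N$ as a product of $O(\log(N+1))$ such words and single letters. This completes the proof.

\end{document}
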